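\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introductiontheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Autzero}{\mathrm{Aut}^\circ}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
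\newcommand{\kk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}

\title[Vector fields on Umemura quadric fibrations]{Vector fields on Umemura quadric fibrations and maximality in the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Floris and Zikas determined when the connected automorphism group of an Umemura quadric fibration is a maximal connected algebraic subgroup of $\Cr_n(\kk)$, and which of these maximal subgroups are conjugate. We give a short proof of their theorem, in which a fixed curve and a trace computation replace the Minimal Model Program and the Sarkisov program.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the base field $\kk$ is algebraically closed and has characteristic zero, and $n\geq 3$ is an integer.

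The maximal connected algebraic subgroups of the \emph{Cremona group} $\Cr_d(\kk)=\Bir(\PP^d)$ were listed by Enriques for $d=2$ \cite{Enr}, and by Umemura for $d=3$ in a series of articles ending with \cite{Ume}. Blanc, Fanelli and Terpereau \cite{BFT} later obtained most of Umemura's list from the Minimal Model Program (MMP). One family in that list has moduli: it consists of copies of $\SO_3$ acting on quadric fibrations over $\PP^1$. Floris and Zikas \cite{FZ} extended this family to all dimensions, as follows.

Fix a non-degenerate quadratic form $q$ on $\kk^n$. A non-zero binary form $g\in\kk[t_0,t_1]$ of degree $2a$ defines the \emph{Umemura quadric fibration}
\[
\cQ_g=\{q(x)+g(t_0,t_1)z^2=0\}\subset\PP\big(\OO_{\PP^1}^{\oplus n}\oplus\OO_{\PP^1}(-a)\big).
\]
This is a rational variety of dimension $n$, so $\Autzero(\cQ_g)$ is a subgroup of $\Cr_n(\kk)$, well defined up to conjugacy. The purpose of this note is to give a new proof of the main result of \cite{FZ}.

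\begin{introductiontheorem}[= Theorem \ref{thm:main}]
Let $g=f^2h$ be a non-zero binary form of even degree, with $h$ square-free. Then $\Autzero(\cQ_h)$ contains a conjugate of $\Autzero(\cQ_g)$.

Furthermore, for square-free binary forms $h,h'$ of even degree:
\begin{enumerate}
\item $\Autzero(\cQ_h)$ is maximal among the connected algebraic subgroups of $\Cr_n(\kk)$ exactly when $h$ is constant or has at least four roots;
\item $\Autzero(\cQ_h)$ is conjugate to $\Autzero(\cQ_{h'})$ exactly when $h=h'\circ\alpha$ for some $\alpha\in\PGL_2(\kk)$.
\end{enumerate}
\end{introductiontheorem}

Since $\alpha$ lies in $\PGL_2(\kk)$, the last equality is meant up to a non-zero scalar.

The proof in \cite{FZ}, which to our knowledge is the only one available for $n\geq4$, rests on the MMP and on the equivariant Sarkisov program \cite{Flo}. In order to list the links starting from $\cQ_g$, it resolves the singularities of $\cQ_g$, computes orbits and Mori cones on towers of blow-ups, and classifies the equivariant extremal divisorial contractions to the vertex of a singular fibre.

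None of this is needed below. In the main case, $h$ has at least four roots and one must show that a connected algebraic group $H$ with $\SO_n\subset H\subset\Bir(\cQ_h)$ equals $\SO_n$. This takes two steps.
\begin{itemize}
\item \emph{$H$ preserves every fibre} (Proposition \ref{prop:horizontal}). The curve $s^2=-h(t)$ is a component of the fixed locus of $\SO_{n-1}$. If $H$ moved the fibres, the connected centraliser of $\SO_{n-1}$ in $H$ would move points along this curve. That is impossible because the curve is not rational.
\item \emph{There are no extra vector fields along the fibres} (Proposition \ref{prop:vertical}). The fibrewise Killing form of two such fields is a regular function on $\PP^1$, hence a constant. A field outside $\mathfrak{so}_n$ would then force $h$ to be a square.
\end{itemize}

Several ingredients have a history. The maps of Examples \ref{ex:squares} and \ref{ex:quadric} are those used in \cite{FZ}. For $n=3$ the curve $s^2=-h(t)$ appears in \cite{BFT}. It is an instance of the Galois cover attached to an action with spherical orbits by Arzhantsev and Langlois (see \cite{Lan}), and its use as a conjugacy invariant imitates the classical case of plane involutions \cite{BB}. The first step adapts Richardson's tangent space argument on centralisers and fixed loci in homogeneous spaces \cite{Ric}. Lemma \ref{lem:generic} is a relative form of the known fact that the quadric is the only normal equivariant completion of $\SO_n/\SO_{n-1}$ (compare \cite{Akh}). We prove what we need of all this; the results that we quote are stated in Section \ref{sec:prelim}.

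After those preliminaries, Section \ref{sec:umemura} determines the vector fields along the fibres on equivariant models of $\cQ_g$, and deduces $\Autzero(\cQ_g)$. Section \ref{sec:max} treats maximality and conjugacy.

\section{Preliminary results}\label{sec:prelim}

This section lists the general facts on group actions on which we rely. Varieties are irreducible.

\subsection{Rational and regular actions}

An \emph{algebraic subgroup} of $\Bir(X)$ is an algebraic group with a faithful rational action on $X$. For $X$ rational, inclusions between such subgroups are morphisms of algebraic groups \cite[\S2]{BF}. We use Weil's regularisation theorem in the following form.

\begin{theorem}[{\cite[Corollary 3]{Bri}, \cite[Proposition B]{BFT}}]\label{thm:weil}
Let $X$ be a rational variety and $H\subset\Bir(X)$ a connected algebraic subgroup. Then $H$ is linear, and there is an $H$-equivariant birational map from $X$ to a normal projective variety on which $H$ acts regularly.
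\end{theorem}

\begin{lemma}[Blanchard; {\cite[Proposition 4.2.1]{BSU}}]\label{lem:blanchard}
Let $\pi\colon X\to S$ be a proper morphism of varieties with $\pi_*\OO_X=\OO_S$. Every regular action of a connected algebraic group on $X$ descends to a regular action on $S$.
\end{lemma}

\begin{remark}\label{rem:stable}
Suppose that a birational map $\phi\colon X\dashrightarrow Y$ conjugates a group $\Gamma$ of automorphisms of $X$ to a group of automorphisms of $Y$. Then $\Gamma$ preserves the domain of $\phi$, as well as the largest open set on which $\phi$ is an open immersion.
\end{remark}

\subsection{Vector fields}\label{sec:fields}

A \emph{vector field} on a variety $Y$ is a $\kk$-derivation of $\OO_Y$. We use three textbook facts, valid in characteristic zero.
\begin{enumerate}
\item[(a)] If a connected algebraic group $H$ acts regularly and faithfully on $Y$, then $\fh=\Lie(H)$ embeds $H$-equivariantly in the space of vector fields on $Y$. A rational function is $H$-invariant if and only if $\fh$ annihilates it.
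\item[(b)] If $H$ is linear and $L\subset H$ is a closed subgroup, then the centraliser of $L$ in $H$ has Lie algebra $\fh^L$.
\item[(c)] The vector fields on a smooth quadric $\{F=0\}\subset\PP^n_K$, relative to a field $K\supset\kk$, form the Lie algebra $\mathfrak{so}(F)\subset\mathfrak{gl}_{n+1}(K)$. Its Killing form is $(\xi,\xi')\mapsto(n-1)\tr(\xi\xi')$.
\end{enumerate}

\section{Umemura quadric fibrations}\label{sec:umemura}

We now describe the action of $\SO_n$ on $\cQ_g$ and on its birational models.

\subsection{Definition and basic properties}

All non-degenerate quadratic forms on $\kk^n$ are equivalent, so we take $q=x_1^2+\dots+x_n^2$. We write $\bt=(t_0,t_1)$. The bundle $\PP(\OO_{\PP^1}^{\oplus n}\oplus\OO_{\PP^1}(-a))$ is the quotient of $(\Aff^{n+1}\setminus 0)\times(\Aff^2\setminus0)$ by the relations
\[
(x,z;\bt)\sim(\lambda x,\lambda\mu^{-a}z;\mu\bt),\qquad\lambda,\mu\in\kk^*.
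\]

\begin{definition}
For a non-zero binary form $g$ of degree $2a$, we let $\cQ_g$ be the hypersurface $q(x)+g(\bt)z^2=0$ in this bundle, and $\pi\colon\cQ_g\to\PP^1$ the projection.
\end{definition}

Put $t=t_0/t_1$, $K=\kk(t)$ and $g(t)=g(t,1)$. The generic fibre of $\pi$ is a smooth quadric with a $K$-point, so $\cQ_g$ is rational and $\pi_*\OO_{\cQ_g}=\OO_{\PP^1}$. The singular fibres are the quadric cones over the roots of $g$. The hypersurface $\cQ_g$ is smooth away from their vertices, hence normal.

The group $G=\SO_n$ acts faithfully on $\cQ_g$ through the coordinates $x$. Let $\fg=\Lie(G)$, and let $L\cong\SO_{n-1}$ be the stabiliser of $e_1=(1,0,\dots,0)\in\kk^n$. The letter $B$ will denote a dense open subset of $\{t\in\Aff^1\mid g(t)\neq0\}$. Then $\pi^{-1}(B)$ is the disjoint union of the prime divisor $D_B=\{z=0\}$ and of
\[
U_B=\{(x,t)\in\Aff^n\times B\mid q(x)=-g(t)\}.
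\]

\begin{lemma}\label{lem:orbits}
With this notation, the following hold.
\begin{enumerate}
\item\label{orb1} The $G$-orbits in $\pi^{-1}(B)$ are the fibres of $U_B\to B$ and of $D_B\to B$.
\item\label{orb2} A $G$-stable closed proper subset of $\pi^{-1}(B)$ becomes empty or equal to $D_B$ after shrinking $B$.
\item\label{orb3} The fixed locus of $L$ in $U_B$ is the curve
\[
C_B=\{(se_1,t)\mid t\in B,\ s^2=-g(t)\}.
\]
It meets every orbit in $U_B$, and each of its points has stabiliser $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Witt's theorem, $\mathrm{O}_n$ is transitive on the non-zero vectors with a given value of $q$. As $n\geq3$, every vector is fixed by a reflection, so the same holds for $G$. This is \eqref{orb1}. Hence a $G$-stable closed subset meets each of the irreducible varieties $U_B$ and $D_B$ either in the whole variety or in finitely many fibres, which gives \eqref{orb2}. Finally, \eqref{orb3} holds because the vectors fixed by $L$ are the multiples of $e_1$, and $s\neq0$ on $C_B$.
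\end{proof}

\subsection{Equivariant geometry of $\cQ_g$}

Here we show that changing the model of $\cQ_g$ over $\PP^1$ leaves the generic fibre untouched and, unless $g$ is a square, creates no vector fields along the fibres.

\begin{definition}
A \emph{fibred model} of $\cQ_g$ is a normal projective $G$-variety $Y$ with a $G$-equivariant birational map $\phi\colon\cQ_g\dashrightarrow Y$ such that $p=\pi\circ\phi^{-1}\colon Y\to\PP^1$ is a morphism.
\end{definition}

\begin{lemma}\label{lem:generic}
For every fibred model, $\phi$ induces an isomorphism between the generic fibres of $\pi$ and $p$.
\end{lemma}

\begin{proof}
The indeterminacy locus of $\phi$ is $G$-stable and has codimension at least $2$. By Lemma \ref{lem:orbits}\eqref{orb2}, for $B$ small enough $\phi$ restricts to a morphism $\pi^{-1}(B)\to p^{-1}(B)$, which is proper and birational. After shrinking $B$ again, its exceptional locus is empty or equal to $D_B$. In the first case we are done.

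In the second case, by Zariski's main theorem, $\phi(D_B)$ has codimension at least $2$ in the normal variety $p^{-1}(B)$, and $\phi$ identifies its complement with $U_B$. So $x_1/z$ extends to a regular function on $p^{-1}(B)$, and is therefore regular on $\pi^{-1}(B)$. But $x_1/z$ has a pole along $D_B$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:vertical}
Let $Y$ be a fibred model of $\cQ_g$, and let $\fv$ be the Lie algebra of vector fields on $Y$ that annihilate $K$. Then $\fv=\fg$ in each of the following cases:
\begin{enumerate}
\item\label{ver1} $g$ is not a square;
\item\label{ver2} $g$ is not constant, $Y=\cQ_g$ and $\phi$ is the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_{Y/\PP^1}$ be the sheaf of derivations of $\OO_Y$ over $\PP^1$. The sheaf $p_*T_{Y/\PP^1}$ is coherent and torsion-free, so it is a vector bundle on $\PP^1$. Its Lie bracket is $\OO_{\PP^1}$-bilinear, and its space of global sections is $\fv$. By Lemma \ref{lem:generic} and \S\ref{sec:fields}(c), its generic stalk is the $K$-Lie algebra $\fs=\mathfrak{so}(q+g(t)z^2)$. For $\xi,\xi'\in\fv$, the map $\ad\xi\circ\ad\xi'$ is an endomorphism of this bundle, so its trace is a regular function on $\PP^1$. Viewing $\xi$ and $\xi'$ as matrices in $\fs$, we get
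\begin{equation}\label{eq:trace}
\tr(\xi\xi')\in\kk\qquad\text{for all }\xi,\xi'\in\fv.\tag{$*$}
\end{equation}

Consider the elements
\[
r_{ij}=x_i\partial_{x_j}-x_j\partial_{x_i},\qquad \eta_i=g(t)z\,\partial_{x_i}-x_i\partial_z
\]
of $\fs$. The $r_{ij}$ with $i<j$ form a $\kk$-basis of $\fg\subset\fv$. Together with the $\eta_i$ they form a $K$-basis of $\fs$, which is orthogonal for the trace form. Moreover
\[
\tr(r_{ij}^2)=-2,\qquad \tr(\eta_i^2)=-2g(t),\qquad [r_{ij},\eta_m]=\delta_{jm}\eta_i-\delta_{im}\eta_j .
\]

Suppose that $\xi=\sum_{i<j}b_{ij}r_{ij}+\sum_ic_i\eta_i$, with $b_{ij},c_i\in K$, lies in $\fv\setminus\fg$. By \eqref{eq:trace} with $\xi'=r_{ij}$, the $b_{ij}$ are constant. Subtracting an element of $\fg$, we may assume that they are zero. Some $c_i$ is then non-zero. As $n\geq3$, we can choose $j,l$ with $i,j,l$ distinct, and $\fv$ contains
\[
[r_{lj},[r_{ji},\xi]]=[r_{lj},c_i\eta_j-c_j\eta_i]=c_i\eta_l .
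\]
Applying \eqref{eq:trace} to this field and itself gives
\[
c_i^2\,g(t)\in\kk^*.
\]
Thus $g(t)$ is a square in $K$. As $\deg g$ is even, the form $g$ is a square, which settles case \eqref{ver1}.

In case \eqref{ver2}, we may assume that the coordinates on $\PP^1$ were chosen so that $g(0)=0$. Then $c_i$ has a pole at $t=0$. On the affine chart $\{q(x)+g(t)=0\}$ of $\cQ_g$, the field $c_i\eta_l$ sends the coordinate $x_j$ to $c_ix_jx_l$. This function is not regular, since $x_jx_l$ does not vanish identically on the fibre $\{t=q(x)=0\}$. So $c_i\eta_l\notin\fv$, a contradiction.
\end{proof}

\subsection{Automorphism group}

Let $S_g=\{A\in\GL_2\mid g\circ A=g\}$. The group $G\times S_g$ acts on $\cQ_g$ by $(M,A)\cdot(x:z;\bt)=(Mx:z;A\bt)$.

\begin{corollary}\label{cor:aut}
If $g$ is not constant, then $\Autzero(\cQ_g)$ is the image of $G\times S_g^\circ$.
\end{corollary}

\begin{proof}
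Lemma \ref{lem:blanchard} gives a homomorphism $\rho\colon\Autzero(\cQ_g)\to\PGL_2$. By Proposition \ref{prop:vertical}\eqref{ver2}, $G$ has finite index in its kernel. Its image is connected and permutes the points with singular fibre, so it fixes every root of $g$. Every element of the image therefore lifts to a matrix that multiplies $g$ by a scalar, and after rescaling to an element of $S_g$. Hence the image of $G\times S_g^\circ$ is a closed subgroup of finite index in the connected group $\Autzero(\cQ_g)$, and the two are equal.
\end{proof}

\begin{remark}
If $g$ has a single root, then $S_g^\circ\cong\GG_a\rtimes\GG_m$. The factor $\GG_m$ is missing from the description in \S3.2 of the arXiv version of \cite{FZ}. This does not affect the statement of the main theorem.
\end{remark}

\section{Maximality of $\Autzero(\cQ_g)$}\label{sec:max}

The inclusions between groups that we need come from two explicit maps, both taken from \cite[\S4]{FZ}.

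\begin{example}\label{ex:squares}
Let $g=f^2h$ and consider the birational map
\[
\cQ_g\dashrightarrow\cQ_h,\qquad(x:z;\bt)\mapsto(x:f(\bt)z;\bt).
\]
If $g$ is constant, it is an isomorphism. Otherwise $S_g^\circ$ fixes every root of $g$, so it has a character $\chi$ with $f\circ A=\chi(A)f$ and $h\circ A=\chi(A)^{-2}h$. The map then carries the action of $G\times S_g^\circ$ to the regular action $(x:z;\bt)\mapsto(Mx:\chi(A)z;A\bt)$ on $\cQ_h$. By Corollary \ref{cor:aut}, it conjugates $\Autzero(\cQ_g)$ into $\Autzero(\cQ_h)$.
\end{example}

\begin{example}\label{ex:quadric}
Let $h$ be square-free of degree $2$. The quadric $Q=\{q(x)+h(u_0,u_1)=0\}\subset\PP^{n+1}$ is smooth, and the birational morphism
\[
\cQ_h\to Q,\qquad(x:z;\bt)\mapsto(x:zt_0:zt_1)
\]
is equivariant for the linear action of $G\times S_h$ on $Q$. By Corollary \ref{cor:aut}, it conjugates $\Autzero(\cQ_h)$ to a subgroup of $\Autzero(Q)$ that preserves $Q\cap\{u_0=u_1=0\}$. This subgroup is proper, since $\Autzero(Q)$ is transitive on $Q$.
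\end{example}

For square-free $h$ of degree $2a\geq4$, the curve $C_B\subset\cQ_h$ of Lemma \ref{lem:orbits} is a dense open subset of the double cover of $\PP^1$ branched at the roots of $h$. It is thus irreducible, of genus $a-1\geq1$. The next two statements exploit this curve.

\begin{proposition}\label{prop:horizontal}
Let $h$ be square-free of even degree at least $4$, and let $H\subset\Bir(\cQ_h)$ be a connected algebraic subgroup containing $G$. Then the function $t$ is $H$-invariant.
\end{proposition}

\begin{proof}
Let $Y$ be the $H$-variety given by Theorem \ref{thm:weil}, and let $\fh=\Lie(H)$. By Remark \ref{rem:stable} and Lemma \ref{lem:orbits}\eqref{orb2}, for $B$ small enough we may regard $U_B$ as a $G$-stable open subset of $Y$.

By Lemma \ref{lem:orbits}\eqref{orb3}, the closure $C$ of $C_B$ is an irreducible component of the fixed locus $Y^L$. It is therefore preserved by the identity component $Z$ of the centraliser of $L$ in $H$. The orbits of the connected linear group $Z$ are unirational and $C$ is not, so $Z$ fixes $C$ pointwise. Hence the vector fields in $\Lie(Z)=\fh^L$ vanish at every point of $C$.

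Let $y\in C_B$. Since $L$ fixes both $y$ and $t$, the linear form
\[
\fh\to\kk,\qquad\xi\mapsto(\xi t)(y)
\]
is $L$-invariant, and so vanishes on every non-trivial simple $L$-submodule of $\fh$. We have just seen that it vanishes on $\fh^L$. As $L$ is reductive, it is zero.

Thus the functions $\xi t$, for $\xi\in\fh$, vanish on $C_B$. They form a $G$-stable space, so they vanish on $G\cdot C_B=U_B$. We conclude by \S\ref{sec:fields}(a).
\end{proof}

\begin{lemma}\label{lem:conjugacy}
Let $h,h'$ be square-free of even degree at least $4$, and let $\psi\colon\cQ_h\dashrightarrow\cQ_{h'}$ be a birational map with $\psi G\psi^{-1}=G$. Then $h=h'\circ\alpha$ up to a scalar, for some $\alpha\in\PGL_2(\kk)$.
\end{lemma}

\begin{proof}
We mark with a prime the objects attached to $h'$. By Lemma \ref{lem:orbits}\eqref{orb1}, the field of $G$-invariant rational functions is $\kk(t)$ on both sides. So $\pi'\circ\psi=\alpha\circ\pi$ for some $\alpha\in\PGL_2(\kk)$. By Remark \ref{rem:stable} and Lemma \ref{lem:orbits}, for $B$ small enough $\psi$ restricts to an isomorphism $U_B\to U'_{\alpha(B)}$.

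Pick $y\in C_B$. Composing $\psi$ with an element of $G$, we may assume that $\psi(y)\in C'_{\alpha(B)}$. Both $y$ and $\psi(y)$ have stabiliser $L$, so $\psi L\psi^{-1}=L$. Hence $\psi$ induces an isomorphism $C_B\to C'_{\alpha(B)}$ of fixed loci, lying over $\alpha$. It extends to the complete double covers, so $\alpha$ maps the branch points of the first onto those of the second. The square-free forms $h$ and $h'\circ\alpha$ therefore have the same roots.
\end{proof}

It remains to assemble the pieces.

\begin{theorem}[Floris--Zikas]\label{thm:main}
Let $g=f^2h$ be a non-zero binary form of even degree, with $h$ square-free. Then $\Autzero(\cQ_h)$ contains a conjugate of $\Autzero(\cQ_g)$.

Furthermore, for square-free binary forms $h,h'$ of even degree:
\begin{enumerate}
\item\label{main1} $\Autzero(\cQ_h)$ is maximal among the connected algebraic subgroups of $\Cr_n(\kk)$ exactly when $h$ is constant or has at least four roots;
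\item\label{main2} $\Autzero(\cQ_h)$ is conjugate to $\Autzero(\cQ_{h'})$ exactly when $h=h'\circ\alpha$, up to a scalar, for some $\alpha\in\PGL_2(\kk)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Example \ref{ex:squares}.

\smallskip
\noindent\emph{Proof of \eqref{main1}.} If $\deg h=2$, the group is not maximal by Example \ref{ex:quadric}. In the other cases, let $H\subset\Bir(\cQ_h)$ be a connected algebraic subgroup containing $\Autzero(\cQ_h)$, and let $\phi\colon\cQ_h\dashrightarrow Y$ be the map given by Theorem \ref{thm:weil}.

If $h$ is constant, then $\cQ_h$ is the product of a smooth quadric and $\PP^1$, so it is homogeneous under $\Autzero(\cQ_h)$. By Remark \ref{rem:stable}, $\phi$ is an open immersion on the whole projective variety $\cQ_h$, hence an isomorphism. So $H$ acts regularly on $\cQ_h$, and $H=\Autzero(\cQ_h)$.

If $\deg h\geq4$, then $t$ is $H$-invariant by Proposition \ref{prop:horizontal}. So $H$ acts regularly on the closure of the graph of $t$ in $Y\times\PP^1$, and on its normalisation. The latter is a fibred model of $\cQ_h$, and Proposition \ref{prop:vertical}\eqref{ver1} gives $\Lie(H)=\fg$. Hence $H=\Autzero(\cQ_h)=G$.

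\smallskip
\noindent\emph{Proof of \eqref{main2}.} If $h=c^2\,(h'\circ A)$ with $c\in\kk^*$ and $A\in\GL_2(\kk)$, then $(x:z;\bt)\mapsto(x:cz;A\bt)$ is an isomorphism $\cQ_h\to\cQ_{h'}$, so the groups are conjugate.

Conversely, assume that they are conjugate. By the above, $\deg h=2$ if and only if $\Autzero(\cQ_h)$ is not maximal, and $\deg h\geq4$ if and only if it is maximal and has a non-constant invariant rational function. Conjugation preserves these properties. So the degrees of $h$ and $h'$ are both $0$, both $2$, or both at least $4$. The first case is trivial, the second follows from the $2$-transitivity of $\PGL_2(\kk)$ on $\PP^1$, and in the third both groups equal $G$ and Lemma \ref{lem:conjugacy} applies.
\end{proof}

The criterion of \cite{FZ} for forms with multiple roots follows as well.

\begin{corollary}
With $g=f^2h$ as above, $\Autzero(\cQ_g)$ is maximal exactly when $g$ is constant or $\deg h\geq4$.
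\end{corollary}

\begin{proof}
We may assume that $g$ is not constant. Example \ref{ex:squares} conjugates $\Autzero(\cQ_g)$ to a group $\Gamma$ with $G\subset\Gamma\subset\Autzero(\cQ_h)$. If $\deg h\geq4$, these three groups coincide and are maximal. If $\deg h=2$, the largest one is not maximal, so neither is $\Gamma$. If $h$ is constant, then $\Gamma\neq\Autzero(\cQ_h)$, because $\Gamma$ preserves $\{z=0\}$ while $\Autzero(\cQ_h)$ is transitive.
\end{proof}

\end{document}
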